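\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\AAA{\mathbb{A}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bD{\mathbf{D}}
\newcommand\fs{\mathfrak{s}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\SO{\operatorname{SO}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\SW{\mathit{SW}}
\newcommand\Spinc{\operatorname{Spin}^c}
\newcommand\CPbar{\overline{\mathbb{CP}}{}^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Elliptic surfaces and Witten's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

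\begin{abstract}
Let $X$ be a closed, connected, oriented, smooth four-manifold of Seiberg--Witten simple type, with $b^1(X)=0$ and odd $b^+(X)\ge 3$. We give a short proof of the theorem of Feehan and Leness that their $\SO(3)$-monopole cobordism formula implies Witten's Conjecture for $X$. The only examples we use are blown-up elliptic surfaces, and the hypothesis of superconformal simple type is not needed.
\end{abstract}

\maketitle

\section{Introduction}
Following \cite{FL7}, we say that a smooth, closed, connected, oriented four-manifold $X$ is \emph{standard} when $b^1(X)=0$ and $b^+(X)$ is an odd number greater than one. From the Euler characteristic $e(X)$ and the signature $\si(X)$ one forms the integers
\[
c_1^2(X):=2e(X)+3\si(X),\qquad
\chi_h(X):=\tfrac14\bigl(e(X)+\si(X)\bigr),\qquad
c(X):=\chi_h(X)-c_1^2(X).
\]
Witten \cite{Witten} predicted the following relation between the Donaldson and Seiberg--Witten invariants. The notation is recalled in Section \ref{sec:Prelim}.

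\begin{conj}[Witten's conjecture]
\label{conj:WC}
A standard four-manifold $X$ of Seiberg--Witten simple type is also of Kronheimer--Mrowka simple type, has the same basic classes in the two theories, and satisfies
\begin{equation}
\label{eq:WC}
\bD^w_X(h)=2^{2-c(X)}e^{Q_X(h)/2}
\sum_{\fs\in\Spinc(X)}(-1)^{\frac12(w^2+w\cdot c_1(\fs))}\SW_X(\fs)\,e^{\langle c_1(\fs),h\rangle}
\end{equation}
for all $w\in H^2(X;\ZZ)$ and $h\in H_2(X;\RR)$.
\end{conj}

The main theorem of Feehan and Leness in \cite{FL7} derives Conjecture \ref{conj:WC} from their $\SO(3)$-monopole cobordism formula when $X$ has \emph{superconformal simple type}. This condition, due to Mari\~no, Moore, and Peradze \cite{MMP}, requires that
\begin{equation}
\label{eq:SCST}
\sum_{\fs\in\Spinc(X)}(-1)^{\frac12(w^2+w\cdot c_1(\fs))}\SW_X(\fs)\langle c_1(\fs),h\rangle^i=0
\qquad\text{for } 0\le i\le c(X)-4,
\end{equation}
for characteristic $w$ and all $h$. We give a short proof of their theorem, in which \eqref{eq:SCST} is never used.

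\begin{thm}
\label{thm:Main}
The $\SO(3)$-monopole cobordism formula (Theorem \ref{thm:Cobordism}) implies Conjecture \ref{conj:WC} for every standard four-manifold. In particular, it does so for those of superconformal simple type.
\end{thm}

The second sentence is \cite[Theorem 1.2]{FL7}. The first also gives the following result, which is \cite[Corollary 1.3]{FL7} and is obtained there with the help of the companion article \cite{FL8}.

\begin{cor}
\label{cor:Main}
If the local gluing maps for $\SO(3)$ monopoles satisfy \cite[Hypothesis 3.1]{FL7}, then Conjecture \ref{conj:WC} is true.
\end{cor}

As in \cite{FL7}, the cobordism formula is the premise of the theorem. We do not address the gluing hypothesis on which its proof in \cite{FL5} rests.

\subsection{Background}
The cobordism formula carries out a program proposed by Pidstrigatch and Tyurin \cite{PT}. It expresses a Donaldson invariant in terms of the Seiberg--Witten invariants and an auxiliary class $\La\in H^2(X;\ZZ)$, with coefficients that are universal but unknown. Kronheimer and Mrowka \cite[Corollary 7]{KMP} obtained information about these coefficients from examples, as G\"ottsche \cite{Goettsche} had done for wall-crossing terms, and proved a form of Conjecture \ref{conj:WC} for a restricted class of manifolds.

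In \cite{FL6}, Feehan and Leness determined the coefficients of high degree, using blow-ups of the manifolds of Fintushel, Park, and Stern \cite{FPS}. In \cite{FL7} they showed that the coefficients of low positive degree satisfy difference equations, avoided those of degree zero by a further blow-up, and used \eqref{eq:SCST} to discard the undetermined terms. A separate analysis of the cobordism in \cite{FL8} established \eqref{eq:SCST}, which was known earlier for abundant manifolds \cite{FKLM}.

For complex projective surfaces, G\"ottsche, Nakajima, and Yoshioka \cite{GNY} deduced \eqref{eq:WC} from Mochizuki's formula \cite{Mochizuki} and Nekrasov's partition function. Their argument applies to any standard four-manifold of Seiberg--Witten simple type for which Mochizuki's formula holds.

Our proof borrows from this work. From \cite{FL6,FL7} we take the symmetrization under $K\mapsto -K$ and the observation that blown-up examples yield difference equations. The last step is related to an argument in \cite[Section 8]{GNY}, where \eqref{eq:SCST} is obtained by comparing the polynomial dependence of an explicit residue on the first Chern class with the fact that Donaldson invariants depend on that class, up to sign, only modulo two.

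The simplification comes from two changes. First, we subtract Witten's formula from the cobordism formula and treat the remainder as a single function. We need only know that this function is a polynomial, and one evaluation on a blown-up elliptic surface proves that. No individual coefficient is computed, there is no division into cases by degree, and the manifolds of \cite{FPS} are not needed. Second, we show that the remainder vanishes by moving $\La$ along an isotropic line. This replaces the use of \eqref{eq:SCST} and treats all $w$ at once.

\subsection{Outline}
Section \ref{sec:Prelim} recalls the invariants and defines the remainder. Section \ref{sec:Cobordism} states the cobordism formula and uses it to express the remainder through a universal function $G$. In Section \ref{sec:Polynomial} we prove that $G$ is a polynomial. In Section \ref{sec:Proof} we exhibit the remainder as the value at zero of a polynomial in one variable that vanishes at every odd integer.

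\section{Preliminaries}
\label{sec:Prelim}
All four-manifolds below are standard and carry a homology orientation. We write $Q_X$ for the intersection form, regarded as a quadratic function on $H_2(X;\RR)$. A class $L\in H^2(X;\ZZ)$ is \emph{characteristic} if it reduces to $w_2(X)$. Such classes exist, and they satisfy
\begin{equation}
\label{eq:Char}
L\cdot a\equiv a^2 \pmod 2\quad\text{for all } a\in H^2(X;\ZZ),
\qquad
L^2\equiv\si(X)\equiv c_1^2(X)\pmod 8;
\end{equation}
see \cite{GS}, and note that $\si=c_1^2-8\chi_h$.

The blow-up $\widetilde X=X\#\CPbar$ has $\chi_h(\widetilde X)=\chi_h(X)$ and $c(\widetilde X)=c(X)+1$. We identify $H^2(\widetilde X;\ZZ)$ with $H^2(X;\ZZ)\oplus\ZZ e^*$, where $e^*$ is dual to the exceptional sphere, and similarly in homology.

\subsection{Seiberg--Witten invariants}
The Seiberg--Witten invariants form a finitely supported function $\SW_X:\Spinc(X)\to\ZZ$. The \emph{basic classes} are the characteristic classes $c_1(\fs)$ with $\SW_X(\fs)\ne0$, and $X$ is of \emph{Seiberg--Witten simple type} if each of them has square $c_1^2(X)$. For $w\in H^2(X;\ZZ)$ and characteristic $K$, set
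\[
\SW'_X(K):=\sum_{c_1(\fs)=K}\SW_X(\fs),\qquad
\eps(w,K):=\tfrac12(w^2+w\cdot K),
\]
\[
\SW^w_X(K):=(-1)^{\eps(w,K)}\SW'_X(K).
\]
Sums over $K$ will always run over the basic classes. Conjugation of spin$^c$ structures gives $\SW'_X(-K)=(-1)^{\chi_h(X)}\SW'_X(K)$ \cite[Corollary 6.8.4]{Morgan}, so
\begin{equation}
\label{eq:Conj}
\SW^w_X(-K)=(-1)^{w^2+\chi_h(X)}\SW^w_X(K).
\end{equation}
For characteristic $w$, the sign here is $(-1)^{c(X)}$ by \eqref{eq:Char}.

We shall use the blow-up formula \cite{FSImmersed}, \cite[Theorem 14.1.1]{Froyshov}. If $X$ is of Seiberg--Witten simple type, then so is $\widetilde X$, its basic classes are the classes $K\pm e^*$ with $K$ basic for $X$, and
\begin{equation}
\label{eq:SWBlowUp}
\SW'_{\widetilde X}(K\pm e^*)=\SW'_X(K).
\end{equation}

\subsection{Donaldson invariants}
Let $\AAA(X)=\Sym(H_0(X;\RR)\oplus H_2(X;\RR))$ and let $x$ be the class of a point. The Donaldson invariant \cite[Section 2]{KM} is a linear map $D^w_X:\AAA(X)\to\RR$, and $D^w_X(h^dx^m)$ is zero unless
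\begin{equation}
\label{eq:Degree}
d+2m\equiv -w^2-3\chi_h(X)\pmod 4.
\end{equation}
The Donaldson series is $\bD^w_X(h)=D^w_X((1+\frac12x)e^h)$, and \emph{Kronheimer--Mrowka simple type} means that $D^w_X(x^2z)=4D^w_X(z)$ for all $w$ and $z$.

For $w\in H^2(X;\ZZ)$ and $z\in\AAA(X)$, we need the elementary blow-up relations
\begin{equation}
\label{eq:DBlowUp}
D^w_{\widetilde X}(z)=D^w_X(z),\qquad
D^{w+\ell e^*}_{\widetilde X}(z)=0\quad\text{for odd }\ell.
\end{equation}
These are \cite[Lemma 2.3 (2), (5)]{FSBlowUp}, combined with the rule $D^{w+2a}=(-1)^{a^2}D^w$; see also \cite[Theorem III.8.4]{FM}. They require neither simple connectivity nor simple type.

\subsection{The remainder in Witten's formula}
For integers $d,m\ge0$, define
\begin{align*}
H_d(t,v)&:=\sum_{i+2k=d}\frac{d!}{2^k\,i!\,k!}\,t^iv^k,\\
W^w_{X,d,m}(h)&:=2^{m+2-c(X)}\sum_K\SW^w_X(K)\,H_d\bigl(\langle K,h\rangle,Q_X(h)\bigr),\\
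R^w_{X,d,m}(h)&:=D^w_X(h^dx^m)-W^w_{X,d,m}(h).
\end{align*}
We call $R^w_{X,d,m}$ the \emph{remainder}, and omit $d$ and $m$ when they are fixed. The first lemma restates the conjecture degree by degree, as is done in \cite{FL6}.

\begin{lem}
\label{lem:Degreewise}
Let $X$ be of Seiberg--Witten simple type. Conjecture \ref{conj:WC} holds for $X$ if and only if $R^w_{X,d,m}=0$ for all $w,d,m$ satisfying \eqref{eq:Degree}.
\end{lem}

\begin{proof}
Since $e^{t+v/2}=\sum_d H_d(t,v)/d!$, the part of \eqref{eq:WC} of degree $d$ in $h$ reads
\[
D^w_X(h^d)+\tfrac12D^w_X(h^dx)=W^w_{X,d,0}(h).
\]
If $d+w^2+\chi_h(X)$ is odd, both sides vanish, by \eqref{eq:Degree} and \eqref{eq:Conj}. Otherwise exactly one $m\in\{0,1\}$ satisfies \eqref{eq:Degree}, and the equation says that $R^w_{X,d,m}=0$ for this $m$. Replacing $m$ by $m+2$ preserves \eqref{eq:Degree} and multiplies $W^w_{X,d,m}$ by four. Given \eqref{eq:WC}, the vanishing of the other remainders is therefore equivalent to Kronheimer--Mrowka simple type.

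Finally, the Kronheimer--Mrowka basic classes are the exponents that occur when $e^{-Q_X/2}\bD^w_X$ is written as a sum of exponentials, so the assertion about basic classes follows from \eqref{eq:WC}. (The series does not detect torsion, so basic classes are compared in real cohomology, adding the Seiberg--Witten invariants that have the same real class.)
\end{proof}

\begin{lem}
\label{lem:BlowUp}
Let $X$ be of Seiberg--Witten simple type. For $w\in H^2(X;\ZZ)$, $h\in H_2(X;\RR)$, and any $d,m$,
\[
R^w_{\widetilde X}(h)=R^w_X(h),\qquad
R^{w+\ell e^*}_{\widetilde X}(h)=0\quad\text{for odd }\ell.
\]
\end{lem}

\begin{proof}
By \eqref{eq:DBlowUp}, it is enough to prove the same identities for $W$. We have $\langle K\pm e^*,h\rangle=\langle K,h\rangle$ and
\[
\eps(w+\ell e^*,K\pm e^*)=\eps(w,K)-\tfrac12(\ell^2\pm\ell).
\]
By \eqref{eq:SWBlowUp}, the terms indexed by $K+e^*$ and $K-e^*$ thus cancel when $\ell$ is odd. When $\ell=0$ they are equal, and the resulting factor of two is offset by $c(\widetilde X)=c(X)+1$.
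\end{proof}

\section{The $\SO(3)$-monopole cobordism formula}
\label{sec:Cobordism}
The following statement is the premise of Theorem \ref{thm:Main}. It is proved in \cite{FL5} under \cite[Hypothesis 3.1]{FL7}, and we use the formulation of \cite[Theorem 3.2]{FL7}.

\begin{thm}[$\SO(3)$-monopole cobordism formula]
\label{thm:Cobordism}
There are real-valued functions $a_{i,j,k}$ of five integer variables with the following property. Let $X$ be any standard four-manifold of Seiberg--Witten simple type. Suppose that $w,\La\in H^2(X;\ZZ)$ and $d,m\ge0$ satisfy \eqref{eq:Degree}, that $w-\La$ is characteristic, and that
\begin{equation}
\label{eq:Index}
\La^2+c(X)+4\chi_h(X)>d+2m.
\end{equation}
Then, for all $h\in H_2(X;\RR)$,
\begin{multline}
\label{eq:Cobordism}
D^w_X(h^dx^m)=\sum_K(-1)^{\frac12(w^2-\si(X))+\frac12(w^2+(w-\La)\cdot K)}\SW'_X(K)\\
\times\sum_{i+j+2k=d}a_{i,j,k}\bigl(\chi_h(X),c_1^2(X),K\cdot\La,\La^2,m\bigr)
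\langle K,h\rangle^i\langle\La,h\rangle^jQ_X(h)^k.
\end{multline}
\end{thm}

No regularity of the functions $a_{i,j,k}$ is assumed. It is convenient to write $w=L+\La$ with $L$ characteristic. By \eqref{eq:Char} we then have $w^2\equiv c_1^2(X)+3\La^2\pmod4$, that is,
\begin{equation}
\label{eq:Mod4}
-w^2-3\chi_h(X)\equiv\La^2+c(X)\pmod 4.
\end{equation}
Hence \eqref{eq:Degree} and \eqref{eq:Index} involve $w$ and $\La$ only through $\La^2$.

\begin{lem}
\label{lem:Universal}
Fix integers $q\ge2$, $n\ge1$, $d,m\ge0$, and $y$. Put $c=q+n$ and suppose that
\begin{equation}
\label{eq:Admissible}
y+c+4q>d+2m,\qquad y+c\equiv d+2m\pmod4.
\end{equation}
There is a function $G(s,t,u,v)$ on $(y+2\ZZ)\times\RR^3$, polynomial in $(t,u,v)$ for each $s$, such that
\begin{equation}
\label{eq:Parity}
G(-s,-t,u,v)=(-1)^cG(s,t,u,v)
\end{equation}
and
\begin{equation}
\label{eq:Universal}
R^{L+\La}_X(h)=\sum_K\SW^L_X(K)\,G\bigl(K\cdot\La,\langle K,h\rangle,\langle\La,h\rangle,Q_X(h)\bigr)
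\end{equation}
whenever $X$ is of Seiberg--Witten simple type, $\chi_h(X)=q$, $c_1^2(X)=-n$, $L$ is characteristic, and $\La^2=y$.
\end{lem}

\begin{proof}
By \eqref{eq:Mod4} and \eqref{eq:Admissible}, Theorem \ref{thm:Cobordism} applies with $w=L+\La$. By \eqref{eq:Char}, the exponents of $-1$ in \eqref{eq:Cobordism} and in $W^w_X$ are, modulo two,
\begin{align*}
w^2+\tfrac12\bigl(L\cdot K-\si(X)\bigr)&\equiv w^2-L^2+\eps(L,K)\equiv\eps(L,K)+y,\\
\eps(w,K)&\equiv\eps(L,K)+y+\tfrac12(y+K\cdot\La).
\end{align*}
Thus \eqref{eq:Universal} holds with $G$ replaced by
\[
g(s,t,u,v):=(-1)^y\Bigl(\sum_{i+j+2k=d}a_{i,j,k}(q,-n,s,y,m)\,t^iu^jv^k-(-1)^{\frac12(y+s)}2^{m+2-c}H_d(t,v)\Bigr).
\]
Substituting $-K$ for $K$ and using \eqref{eq:Conj}, we see that it also holds for the function $(-1)^cg(-s,-t,u,v)$. Let $G$ be the average of these two functions.
\end{proof}

\section{Constraining the remainder}
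\label{sec:Polynomial}

\subsection{The example four-manifolds}
For $q\ge2$, let $E(q)$ be the simply connected minimal elliptic surface with $\chi_h=q$ and no multiple fibers. It has $c_1^2=0$, $b^+=2q-1$, and $b^-=10q-1$. The classes $F$ and $S$ dual to a fiber and a section satisfy $F^2=0$, $F\cdot S=1$, and $S^2=-q$, and the class $(q-2)F$ is characteristic; see \cite{GS}. We write $[K]$ for the element of the group ring of $H^2$ defined by a class $K$.

\begin{thm}[{\cite[Section 8]{FSRational}}]
\label{thm:Elliptic}
The surface $E(q)$ is of Seiberg--Witten simple type, with
\[
\sum_K\SW'_{E(q)}(K)\,[K]=\pm\bigl([F]-[-F]\bigr)^{q-2}.
\]
Conjecture \ref{conj:WC} holds for $E(q)$ and for all its iterated blow-ups.
\end{thm}

The last assertion does not depend on $\SO(3)$ monopoles. It comes from the calculation $\bD^0_{E(q)}=e^{Q/2}\sinh^{q-2}F$, the structure theorem of \cite{KM}, and the blow-up formula of \cite{FSBlowUp}.

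Let $Y=E(q)\#n\CPbar$, with exceptional classes $e_1^*,\dots,e_n^*$, so that $\chi_h(Y)=q$ and $c_1^2(Y)=-n$. Take the characteristic class $L=(q-2)F+\sum_ie_i^*$. If $K$ is a basic class in which exactly $p$ of the $e_i^*$ have coefficient $-1$, then $\eps(L,K)=p-n$. Hence \eqref{eq:SWBlowUp} gives
\begin{equation}
\label{eq:Product}
\sum_K\SW^L_Y(K)\,[K]=\pm\bigl([F]-[-F]\bigr)^{q-2}\prod_{i=1}^n\bigl([e_i^*]-[-e_i^*]\bigr).
\end{equation}

\subsection{A difference equation}
Each factor in \eqref{eq:Product} acts on $G$ as a difference operator. This gives the one fact about $G$ that we need.

\begin{prop}
\label{prop:Polynomial}
The function $G$ of Lemma \ref{lem:Universal} is the restriction of a polynomial in $\RR[s,t,u,v]$.
\end{prop}

\begin{proof}
Put $M=c-3=(q-2)+(n-1)\ge0$, and let $(\nabla f)(s)=f(s+1)-f(s-1)$ act in the first variable. We claim that $\nabla^MG$ vanishes on its domain, $(y+M+2\ZZ)\times\RR^3$.

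Let $(\la,t,u,v)$ be a point of this domain. On $Y$, set
\[
\La=S+jF-\la e_1^*-e_2^*-\dots-e_n^*,\qquad j=\tfrac12(y+\la^2+M+2)\in\ZZ.
\]
Then
\[
\La^2=y,\qquad e_1^*\cdot\La=\la,\qquad F\cdot\La=e_2^*\cdot\La=\dots=e_n^*\cdot\La=1.
\]
The classes $F,\La,e_1^*,\dots,e_n^*$ form a basis of a nondegenerate subspace of $H^2(Y;\RR)$. Its orthogonal complement has $b^+=2q-2$ and $b^-=10q-2$, so the intersection form takes every real value there. We can therefore choose $h\in H_2(Y;\RR)$ with
\begin{gather*}
\langle e_1^*,h\rangle=t,\qquad \langle F,h\rangle=\langle e_2^*,h\rangle=\dots=\langle e_n^*,h\rangle=0,\\
\langle\La,h\rangle=u,\qquad Q_Y(h)=v.
\end{gather*}

Apply \eqref{eq:Universal} to $Y$, $L$, $\La$, and $h$. The left side is zero by Theorem \ref{thm:Elliptic} and Lemma \ref{lem:Degreewise}, since \eqref{eq:Degree} holds by \eqref{eq:Mod4} and \eqref{eq:Admissible}. On the right side, the homomorphism $K\mapsto(K\cdot\La,\langle K,h\rangle)$ sends $e_1^*$ to $(\la,t)$ and each of $F,e_2^*,\dots,e_n^*$ to $(1,0)$. Thus each of the $M$ factors of \eqref{eq:Product} not involving $e_1^*$ acts as $\nabla$, and we obtain
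\[
0=(\nabla^MG)(\la,t,u,v)-(\nabla^MG)(-\la,-t,u,v).
\]
The operator $\nabla$ anticommutes with the reflection $(s,t)\mapsto(-s,-t)$. So by \eqref{eq:Parity},
\[
(\nabla^MG)(-\la,-t,u,v)=(-1)^{M+c}(\nabla^MG)(\la,t,u,v)=-(\nabla^MG)(\la,t,u,v),
\]
and the claim follows.

We have shown that the two-sided sequence $\ell\mapsto G(y+2\ell,\cdot,\cdot,\cdot)$, with values in the vector space $\RR[t,u,v]$, has vanishing $M$-th difference. By Newton's interpolation formula it is a polynomial in $\ell$ with coefficients in $\RR[t,u,v]$. (If $M=0$, it is zero.)
\end{proof}

\section{Proofs of the main results}
\label{sec:Proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $X$ be a standard four-manifold of Seiberg--Witten simple type. Fix $w,d,m$ satisfying \eqref{eq:Degree}, and fix $h\in H_2(X;\RR)$. By Lemma \ref{lem:Degreewise}, we must show that $R^w_X(h)=0$.

Choose $\La_0\in H^2(X;\ZZ)$ with $w-\La_0$ characteristic. After adding a large even multiple of a class of positive square, we may assume that $\La_0$ satisfies \eqref{eq:Index}. Since $b^+(X)\ge2$, the orthogonal complement of $\La_0$ in $H^2(X;\QQ)$ contains a class of positive square. A suitable multiple of it is a class $\beta\in H^2(X;\ZZ)$ such that
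\[
\beta\cdot\La_0=0,\qquad r:=\beta^2\ \text{ is even},\qquad r>\max\{0,c_1^2(X)\}.
\]
On $Z=X\#r\CPbar$, define
\[
\La=\La_0+\sum_{i=1}^r(-1)^ie_i^*,\qquad
\alpha=\beta+\sum_{i=1}^re_i^*,\qquad
L=w-\La.
\]
Then $L$ is characteristic, $\alpha^2=0$, and $\alpha\cdot\La=0$ because $r$ is even. Consequently,
\[
(\La+\ell\alpha)^2=\La_0^2-r=:y\qquad\text{for all }\ell\in\ZZ.
\]

The manifold $Z$ is of Seiberg--Witten simple type, with $q:=\chi_h(Z)=\chi_h(X)\ge2$ and $n:=-c_1^2(Z)=r-c_1^2(X)\ge1$. Since $y+c(Z)=\La_0^2+c(X)$, the conditions \eqref{eq:Admissible} follow from \eqref{eq:Index} and \eqref{eq:Mod4} for $\La_0$, together with \eqref{eq:Degree}. Lemma \ref{lem:Universal} therefore applies to all the classes $\La+\ell\alpha$, with one and the same function $G$, and gives
\[
R^{w+\ell\alpha}_Z(h)=\sum_K\SW^L_Z(K)\,
G\bigl(K\cdot(\La+\ell\alpha),\langle K,h\rangle,\langle\La+\ell\alpha,h\rangle,Q_Z(h)\bigr).
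\]
By Proposition \ref{prop:Polynomial}, the right side is a polynomial in $\ell$.

The coefficient of $e_r^*$ in $w+\ell\alpha$ is $\ell$. Applying Lemma \ref{lem:BlowUp} to the last blow-up, we see that this polynomial vanishes at every odd integer. Hence it is identically zero. Its value at $\ell=0$ is $R^w_Z(h)$, which equals $R^w_X(h)$ by $r$ applications of Lemma \ref{lem:BlowUp}. Therefore $R^w_X(h)=0$.
\end{proof}

\begin{rmk}
Although it is not needed above, one can see the role of \eqref{eq:SCST} in \cite{FL7} from the same calculation. In the proof of Proposition \ref{prop:Polynomial}, choose $h$ instead so that $\langle K,h\rangle=\tau K\cdot\La$ for $K=F,e_1^*,\dots,e_n^*$, where $\tau\in\RR$ is arbitrary. The argument then shows that $\nabla^{c-3}$ annihilates $s\mapsto G(s,\tau s,u,v)$. Hence $G$ has total degree at most $c-4$ in $(s,t)$. The polarized form of \eqref{eq:SCST} says that the sum in \eqref{eq:Universal} vanishes for every such polynomial.
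\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:Main}]
Under the gluing hypothesis, Theorem \ref{thm:Cobordism} holds by \cite{FL5}, and so Theorem \ref{thm:Main} applies.
\end{proof}

\end{document}
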